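\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\ucal}{\mathcal{U}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lemma}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\begin{document}

\title[Prescribed eigenvalues on polarized manifolds]
{Prescribed eigenvalues up to the optimal bound in the space of K\"ahler metrics on a polarized manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a polarized manifold, the $j$-th Laplace eigenvalue has a finite supremum $\Lambda_j$ over the K\"ahler metrics in the class of the polarization. One may ask whether the K\"ahler condition also restricts the multiplicities of eigenvalues below these bounds, as it does on Riemann surfaces. We show that in complex dimension at least two it does not. Any finite list of positive numbers, with arbitrary sizes and repetitions, can be inserted exactly into the spectrum of a given metric, while its other eigenvalues in a bounded interval move arbitrarily little. Hence every finite list in $(0,\Lambda_1)$ is the beginning of a spectrum, and $\lambda_j$ takes every value in $(0,\Lambda_j)$ with every multiplicity. Both bounds are optimal. The metrics can be chosen to be Bergman metrics of any sufficiently large height. On $\CP^n$ we determine all pairs formed by the first eigenvalue and its multiplicity.
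\end{abstract}

\maketitle

\section{Introduction}

Let $(M,L)$ be a connected polarized manifold of complex dimension $n$, and let $\hcal$ be the space of K\"ahler forms in $2\pi c_1(L)$. Each $\omega\in\hcal$ has a Laplace spectrum $0<\lambda_1(\omega)\le\lambda_2(\omega)\le\cdots$. This article concerns the inverse problem: which eigenvalues, with which multiplicities, occur in $\hcal$?

For Riemannian metrics the answer depends on the dimension. On a closed surface, Cheng \cite{Ch} bounded the multiplicity of $\lambda_j$ in terms of $j$ and the genus. In real dimension at least three, Colin de Verdi\`ere \cite{CdV1,CdV2} proved that any finite part of the spectrum can be prescribed, and Lohkamp \cite{Lo} prescribed the volume at the same time. Jammes \cite{J} studied the corresponding problem for simple eigenvalues on differential forms within a conformal class.

In a K\"ahler class, the theorem of Colin de Verdi\`ere is false as stated, because the numbers
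\[
\Lambda_j=\sup_{\omega\in\hcal}\lambda_j(\omega)
\]
are finite. This is due to Bourguignon--Li--Yau \cite{BLY} for $j=1$ and to Kokarev \cite{K} for all $j$. On compact Hermitian symmetric spaces, the K\"ahler--Einstein metric maximizes $\lambda_1$ in its class \cite{BLY,AGL,BG}. Apostolov--Jakobson--Kokarev \cite{AJK} studied the critical metrics of $\lambda_j$ on $\hcal$ and showed that the critical eigenvalue is always multiple. The sequence $\Lambda_j$ is studied further in \cite{KS}.

These results leave open whether the upper bounds are the only obstruction. For example, the maximizer of $\lambda_1$ on $\CP^n$ has multiplicity $n(n+2)$. Does the multiplicity stay bounded when $\lambda_1$ is merely close to its maximum?

We show that for $n\ge2$ there is no further obstruction below $\Lambda_1$, and none to the multiplicity of $\lambda_j$ below $\Lambda_j$. Both statements follow from a theorem which inserts arbitrary eigenvalues into an arbitrary spectrum. The metrics can be taken algebraic. The main tool is a thin cusp along an ample divisor. It turns the integral of a Green function over the divisor into the value of a Green function at a single point.

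\section{Background}

\subsection{The spaces $\hcal$ and $\bcal_k$}
Functions are real valued. We use the Laplacian $\Delta_\omega u=\tr_\omega\ddb u$, which is half of the Laplace--Beltrami operator, and the volume form $\omega^n$. The eigenvalues of $\omega$ are those of $-\Delta_\omega$, and the associated energy is $\int_M|\partial u|^2\omega^n$. Every $\omega\in\hcal$ is the curvature form of a Hermitian metric on $L$.

When $L^k$ is very ample, an inner product on $H^0(M,L^k)$ gives a Kodaira embedding $\iota$ and a Bergman metric $\alpha=\frac1k\iota^*\omega_{FS}\in\hcal$, where $\omega_{FS}=\ddb\log|Z|^2$. We write $\bcal_k$ for the set of these metrics, and we need two facts about it.

\begin{itemize}
\item[(B1)] The Bergman metrics defined by the $L^2$ inner products of $\omega$ converge to $\omega$ in $C^\infty$ \cite{T,Z}. In a compact smooth family of metrics $\omega$, they depend continuously on the parameters and converge uniformly \cite[Theorem 4.1.1]{MM}.
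\item[(B2)] The average of the zero currents $[s=0]$ over the unit sphere of the inner product is $\frac{k}{2\pi}\alpha$ \cite{SZ}.
\end{itemize}

\subsection{Green functions and their variation}
If $a>0$ is not an eigenvalue, let $G_a(x,y)$ be the Green function defined by
\[
-(\Delta_\omega+a)G_a(x,\cdot)\,\omega^n=\delta_x .
\]
It is symmetric, and $\int_M G_a(x,\cdot)\,\omega^n=-1/a$. For $n\ge2$ it is positive and comparable to $d(x,y)^{2-2n}$ near the diagonal.

Along $\omega+t\ddb\varphi$, the derivative of the Laplacian is $\dot\Delta u=-\langle\partial\bar\partial\varphi,\partial\bar\partial u\rangle$. Suppose that $u$ and $v$ are smooth near the support of $\varphi$ and that $\Delta u=-au$ there. Integrating by parts twice, we get
\begin{equation}\label{parts}
\int_M v\,\dot\Delta u\,\omega^n=-\int_M\varphi\,\lcal_a(u,v)\,\omega^n ,
\end{equation}
where
\begin{equation}\label{Ldef}
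\lcal_a(u,v)=\langle\partial\bar\partial u,\partial\bar\partial v\rangle-2a\re\langle\partial u,\partial v\rangle+a^2uv .
\end{equation}
This is the polarization of the operator of \cite{AJK}. If $\varphi$ vanishes near $x$, then the derivative $\dot G$ of $G_a(x,\cdot)$ is the smooth solution of
\begin{equation}\label{Gdot}
-(\Delta+a)\dot G=\dot\Delta\, G_a(x,\cdot).
\end{equation}
If $\varphi$ also vanishes near $y$, it follows that
\begin{equation}\label{Gvar}
\dot G(y)=-\int_M\varphi\,\lcal_a\big(G_a(x,\cdot),G_a(y,\cdot)\big)\,\omega^n .
\end{equation}

\begin{lemma}\label{avoid}
The metrics whose spectrum avoids a given finite set of positive numbers are $C^\infty$ dense in $\hcal$.
\end{lemma}

\begin{proof}
Let $a>0$ be an eigenvalue of $\omega$. Along $\omega+t\ddb\varphi$, the derivatives of the eigenvalue branches through $a$ are the eigenvalues of the quadratic form $\int\varphi\,\lcal_a(f,f)\,\omega^n$ on the eigenspace. As observed in \cite{AJK}, $\lcal_a(f,f)>0$ at a maximum point of $f^2$. So the form is nonzero for some $\varphi$, and the multiplicity of $a$ drops for small $t\neq0$. A small perturbation does not increase the multiplicities of the other given numbers, so finitely many steps suffice.
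\end{proof}

\subsection{Convergence of spectra}
We will use the following form of the min-max principle twice. Let $Z$ be a finite set or a smooth divisor, with neighborhoods $\ucal_r$ shrinking to $Z$ as $r\to0$. Let $\omega_\nu,\omega\in\hcal$ with $\omega_\nu\to\omega$ in $C^\infty_{loc}(M\setminus Z)$. Call a sequence $u_\nu$ \emph{bounded} if $\int_M(u_\nu^2+|\partial u_\nu|^2_{\omega_\nu})\,\omega_\nu^n$ is bounded.

\begin{lemma}\label{minmax}
Let $N\ge0$ and $b_1,\dots,b_N>0$. Suppose that there are linear functionals $c_{\nu,1},\dots,c_{\nu,N}$ such that every bounded sequence satisfies
\begin{gather}
\lim_{r\to0}\limsup_{\nu}\Big|\int_{\ucal_r}u_\nu^2\,\omega_\nu^n-\sum_i c_{\nu,i}(u_\nu)^2\Big|=0,\label{mass}\\
\liminf_\nu\Big(\int_{\ucal_r}|\partial u_\nu|^2\,\omega_\nu^n-\sum_i b_i\,c_{\nu,i}(u_\nu)^2\Big)\ge0\quad\text{for each }r.\label{energy}
\end{gather}
Suppose also that there are functions $e_{\nu,i}$ with disjoint supports shrinking to $Z$, whose $L^2$ norms tend to $1$ and whose energies tend to $b_i$. Then the eigenvalues of $\omega_\nu$ converge to those of $(-\Delta_\omega)\oplus\operatorname{diag}(b_1,\dots,b_N)$.
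\end{lemma}

\begin{proof}
Since $Z$ has real codimension at least two, $H^1(M\setminus Z)=H^1(M)$ and $C_c^\infty(M\setminus Z)$ is dense in this space. Testing with such functions and with the $e_{\nu,i}$ gives the upper bound for $\limsup\lambda_j(\omega_\nu)$.

For the lower bound, take orthonormal eigenfunctions $u_{\nu,0},\dots,u_{\nu,j}$. Along a subsequence they converge on $M\setminus Z$, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$, and the numbers $c_{\nu,i}(u_{\nu,l})$ converge. Apply \eqref{mass} and \eqref{energy} to linear combinations. By \eqref{mass}, the limits are orthonormal in $L^2(M)\oplus\R^N$. By \eqref{energy} and lower semicontinuity, the Rayleigh quotient on their span is at most the limit of $\lambda_j(\omega_\nu)$.
\end{proof}

\section{Main results}

From now on $n\ge2$.

\subsection{Insertion of eigenvalues}

\begin{theo}\label{main}
Let $\omega\in\hcal$ and let $\Lambda>0$ be a number which is not an eigenvalue of $\omega$. Let $\mu_1,\dots,\mu_K$ be the eigenvalues of $\omega$ in $(0,\Lambda)$, counted with multiplicity, where $K\ge0$. Let $a_1,\dots,a_N\in(0,\Lambda)$ be arbitrary, with repetitions allowed, and let $\delta>0$.

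Then for every sufficiently large $k$ there is $\omega'\in\bcal_k\subset\hcal$ whose eigenvalues in $(0,\Lambda]$, counted with multiplicity, are exactly
\[
a_1,\dots,a_N,\ \mu_1',\dots,\mu_K',
\]
where $|\mu_l'-\mu_l|<\delta$ and no $\mu_l'$ equals any $a_i$.
\end{theo}

Here is an outline of the proof. At points $x_1,\dots,x_N$ we attach small chambers, each separated from the rest of $M$ by a long neck. The $i$-th chamber carries one new eigenvalue, close to $a_i$. If $a_i=a_j$, the two chambers interact through $G_{a_i}(x_i,x_j)$, and the interaction splits the eigenvalue. We therefore want all these numbers to vanish. Put
\[
P=\{(i,j): i<j,\ a_i=a_j\}.
\]
For distinct points $x_i$, we say that $(\omega;x_1,\dots,x_N)$ is \emph{decoupled} if:
\begin{itemize}
\item no $a_i$ is an eigenvalue of $\omega$;
\item $G_{a_i}(x_i,x_j)=0$ for all $(i,j)\in P$;
\item the differential of $(G_{a_i}(x_i,x_j))_{(i,j)\in P}$ with respect to the K\"ahler potential maps $C_c^\infty(M\setminus\{x_1,\dots,x_N\})$ onto $\R^P$.
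\end{itemize}

For a fixed metric, only boundedly many points with the same $a_i$ can be decoupled, since the Green function is positive near the diagonal. So the metric has to change substantially, without moving its low eigenvalues. Say that $\omega'$ is \emph{$\delta$-close} to $\omega$ if $|\lambda_l(\omega')-\lambda_l(\omega)|<\delta$ for $l\le K+1$. Theorem \ref{main} reduces to the following two lemmas, in which we keep its notation.

\begin{lemma}[Decoupling Lemma]\label{decouple}
Suppose that no $a_i$ is an eigenvalue of $\omega$. Then for every $\delta>0$ there is a decoupled configuration $(\omega';x_1,\dots,x_N)$ such that $\omega'\in\hcal$ is $\delta$-close to $\omega$.
\end{lemma}

\begin{lemma}[Resonator Lemma]\label{resonator}
If $(\omega;x_1,\dots,x_N)$ is decoupled, then the conclusion of Theorem \ref{main} holds for $\omega$.
\end{lemma}

\subsection{The optimal range}

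\begin{cor}\label{first}
Let $0<a_1\le\cdots\le a_N<\Lambda_1$. For all large $k$ there is $\omega\in\bcal_k$ with $\lambda_i(\omega)=a_i$ for $i\le N$ and $\lambda_{N+1}(\omega)>a_N$.
\end{cor}

\begin{cor}\label{higher}
Let $j,m\ge1$ and $0<a<\Lambda_j$. For all large $k$ there is $\omega\in\bcal_k$ with
\[
\lambda_{j-1}(\omega)<a=\lambda_j(\omega)=\cdots=\lambda_{j+m-1}(\omega)<\lambda_{j+m}(\omega).
\]
\end{cor}

The bounds do not depend on $N$ or $m$. By the definition of $\Lambda_j$, neither can be increased. On projective space we can also treat the endpoint.

\begin{cor}\label{proj}
On $(\CP^n,\mathcal O(1))$ with $n\ge2$, the set of pairs $(\lambda_1,\text{multiplicity of }\lambda_1)$ attained in $\hcal$ is
\[
\big((0,n+1)\times\{1,2,3,\dots\}\big)\ \cup\ \{(n+1,\,n(n+2))\}.
\]
\end{cor}

\subsection{Final remarks}
The results fail for $n=1$ by Cheng's bound. In Lemma \ref{decouple}, the decisive use of $n\ge2$ is that smooth ample divisors are connected. The polarization supplies these divisors, and we make no claim for transcendental K\"ahler classes. Nor do we classify all finite spectra which extend beyond $\Lambda_1$.

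Several ingredients are classical. Exact multiplicities are obtained from a transversal family by a degree argument, which is the method of Colin de Verdi\`ere \cite{CdV2,CdV3}. Creating an eigenvalue by a small chamber and a thin passage goes back to Courant and Hilbert; see \cite{AHH}. Symplectic potentials were used to vary eigenvalues of invariant metrics by Abreu--Freitas \cite{AF} and Legendre--Sena-Dias \cite{LS}. The cusp potential of Section \ref{seccusp} is a truncation of that of Carlson--Griffiths \cite{CG}, and its small gradient is used as in Donnelly--Fefferman \cite{DF}.

\section{Cusps along divisors}\label{seccusp}

\subsection{The cusp metric}
Fix $\omega\in\hcal$ and a smooth divisor $D=\{s=0\}$, where $s\in H^0(M,L^k)$. We measure $s$ with a Hermitian metric of curvature $k\omega$ and scale it so that $|s|^2\le e^{-2}$. Let $\zeta=\sqrt{-1}\,\nabla s\wedge\overline{\nabla s}$. This is a semipositive form of rank at most one, and
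\begin{equation}\label{ddbs}
\ddb|s|^2=\zeta-k|s|^2\omega,\qquad \sqrt{-1}\,\partial|s|^2\wedge\bar\partial|s|^2=|s|^2\zeta .
\end{equation}

Fix a \emph{depth} $T>0$. For small $\beta>0$ define
\[
\sigma=\exp(-e^{T/\beta}),\qquad \psi=-\log(|s|^2+\sigma),\qquad t=\beta\log\psi,
\]
and put $\omega_\beta=\omega-\ddb t$. Then $\psi\ge1$ and $0\le t\le T$, with $t=T$ on $D$. As $\beta\to0$, we have $t\to0$ in $C^\infty_{loc}(M\setminus D)$. From \eqref{ddbs},
\begin{equation}\label{cusp}
\omega_\beta=(1-\eta)\,\omega+B\zeta ,
\end{equation}
where
\[
\eta=\frac{k\beta|s|^2}{\psi\,(|s|^2+\sigma)}\in[0,k\beta],\qquad
B=\frac{\beta}{(|s|^2+\sigma)^2}\Big(\frac{\sigma}{\psi}+\frac{|s|^2}{\psi^2}\Big).
\]
Thus $\omega_\beta\in\hcal$ and $\omega_\beta\ge\omega/2$ for small $\beta$. Define
\[
\theta=\frac{1-\eta}{1-\eta+B\tr_\omega\zeta}\in(0,1].
\]
By \eqref{cusp}, $\theta\,\omega_\beta^n=(1-\eta)^n\omega^n$ and $(1-\eta)\tr_{\omega_\beta}\omega=n-1+\theta$. Also $\Delta_{\omega_\beta}t=\tr_{\omega_\beta}\omega-n$, and $\sqrt{-1}\,\partial t\wedge\bar\partial t\le\beta B\zeta$ by \eqref{ddbs}. Hence, on all of $M$,
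\begin{equation}\label{drift}
\Delta_{\omega_\beta}t=\theta-1+O(\beta),\qquad |\partial t|^2_{\omega_\beta}\le\beta,\qquad \theta\,\omega_\beta^n\le\omega^n .
\end{equation}

\subsection{The heat flow on the divisor}
Let $\ucal_r=\{|s|<r\}$, and fix $r_0$ such that $\tr_\omega\zeta\ge c>0$ on $\overline{\ucal}_{r_0}$. Let $\Delta_D$ be the Laplacian of $\omega|_D$.

\begin{lemma}\label{heat}
Let $a>0$ and let $u_\beta$ solve $(\Delta_{\omega_\beta}+a)u_\beta=0$ on $\ucal_{r_0}$. Suppose that, along a sequence $\beta\to0$, the $u_\beta$ converge locally uniformly on $\ucal_{r_0}\setminus D$ to a function $u\in C^\infty(\ucal_{r_0})$. Then
\[
u_\beta|_D\longrightarrow e^{T(\Delta_D+a)}(u|_D)\quad\text{uniformly on }D .
\]
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_{\omega_\beta}$. The constants below are independent of $r$ and $\beta$. Let $\tr'$ be the $\omega$-trace over the hyperplane $\ker\nabla s$, and let $\tr''$ be the $\omega$-trace over its orthogonal line. By \eqref{cusp},
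\begin{equation}\label{trace}
(1-\eta)\tr_{\omega_\beta}=\tr'+\,\theta\tr''\quad\text{on }\ucal_{r_0}.
\end{equation}
In particular, on $\ucal_r$ we have
\begin{equation}\label{s2}
\Delta|s|^2\ge c\,\theta-Cr^2,\qquad \big|\partial|s|^2\big|^2_{\omega_\beta}\le Cr^2 .
\end{equation}

Set $g=t-|s|^2/c$. By \eqref{drift} and \eqref{s2}, we have $\Delta g\le-1+C(\beta+r^2)$ and $|\partial g|^2_{\omega_\beta}\le C(\beta+r^2)$. For small $r$ and $\beta$, the function $W=e^{(a+2)g}$ therefore satisfies
\begin{equation}\label{super}
(\Delta+a)W\le-W,\qquad \tfrac12\le W\le e^{(a+2)T}\quad\text{on }\overline{\ucal}_r .
\end{equation}
Because this positive strict supersolution exists, $\Delta+a$ obeys the maximum principle on $\ucal_r$.

Extend $e^{\tau(\Delta_D+a)}(u|_D)$ to a smooth function $v(x,\tau)$ on $\overline{\ucal}_{r_0}\times[0,T]$, and put $\tilde v(x)=v(x,t(x))$. Use the chain rule together with \eqref{drift} and \eqref{trace}. The terms containing $\partial t$ are $O(\sqrt\beta)$, so
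\[
(\Delta+a)\tilde v=\big(\tr'\ddb v+av-\partial_\tau v\big)(x,t(x))+O(\theta+\sqrt\beta).
\]
On $D$ we have $\ker\nabla s=TD$, so the expression in parentheses vanishes on $D\times[0,T]$. Hence
\[
|(\Delta+a)\tilde v|\le C_1(\theta+r+\sqrt\beta)\quad\text{on }\ucal_r .
\]

Let $e_{r,\beta}=\sup_{\partial\ucal_r}|u_\beta-\tilde v|$. By \eqref{s2}, \eqref{super} and the maximum principle,
\[
|u_\beta-\tilde v|\le\frac{C_1}{c}\,(r^2-|s|^2)+C_2\,(e_{r,\beta}+r+\sqrt\beta)\,W\quad\text{on }\ucal_r .
\]
Here the first term absorbs $C_1\theta$, and the second absorbs the remaining errors. For fixed $r$, the number $e_{r,\beta}$ tends to $\sup_{\partial\ucal_r}|u-v(\cdot,0)|=O(r)$. Since $\tilde v=v(\cdot,T)$ on $D$, the lemma follows by letting $\beta\to0$ and then $r\to0$.
\end{proof}

\subsection{Eigenvalues and Green functions of the cusp}
Take finitely many functions $\varphi_\mu\in C^\infty_c(M\setminus D)$ and put
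\[
\omega_p=\omega+\ddb\sum_\mu p_\mu\varphi_\mu,\qquad \omega_{\beta,p}=\omega_p-\ddb t .
\]
Here $p$ ranges over a closed ball $\mathbb B$ on which $\omega_p>0$. For small $\beta$, the forms $\omega_{\beta,p}$ are K\"ahler, uniformly equivalent to $\omega_\beta$, and equal to $\omega_\beta$ on a fixed neighborhood of $D$. Denote the Green functions of $\omega_p$ and $\omega_{\beta,p}$ by $G^p_a$ and $G^{\beta,p}_a$.

\begin{prop}\label{cuspprop}
As $\beta\to0$, the following hold.
\begin{itemize}
\item[(i)] $\lambda_j(\omega_{\beta,p})\to\lambda_j(\omega_p)$ uniformly on $\mathbb B$, for each $j$.
\item[(ii)] Suppose that $a>0$ is not an eigenvalue of any $\omega_p$, and that $x$ lies outside $D$ and outside the supports of the $\varphi_\mu$. Then, in $C^1(\mathbb B)$,
\[
G_a^{\beta,p}(x,y)\longrightarrow
\begin{cases}
G_a^p(x,y), & y\notin D\cup\{x\},\\[2pt]
\big(e^{T(\Delta_D+a)}\,G_a^p(x,\cdot)|_D\big)(y), & y\in D .
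\end{cases}
\]
\end{itemize}
\end{prop}

\begin{proof}
It is enough to argue along sequences $\beta\to0$, $p_\beta\to p$.

(i) Let $u_\beta$ be a bounded sequence. Multiply the first formula of \eqref{drift} by $u_\beta^2$ and integrate by parts. The gradient bound gives $\int_M(1-\theta)u_\beta^2\,\omega_\beta^n=O(\sqrt\beta)$. Therefore
\[
\int_{\ucal_r}u_\beta^2\,\omega_\beta^n\le\int_{\ucal_r}u_\beta^2\,\omega^n+O(\sqrt\beta).
\]
The energy of $u$ for $\omega_\beta$ is $n\int\sqrt{-1}\,\partial u\wedge\bar\partial u\wedge\omega_\beta^{n-1}$, and $\omega_\beta\ge\omega/2$. So $u_\beta$ is also bounded in $H^1(M,\omega)$. By the Sobolev inequality, $\int_{\ucal_r}u_\beta^2\,\omega^n\to0$ uniformly as $r\to0$. Now Lemma \ref{minmax} applies with $N=0$.

(ii) Let $f_\beta\to f$ in $C^\infty$, with supports in a fixed compact subset of $M\setminus D$, and solve $(\Delta_{\omega_{\beta,p_\beta}}+a)w_\beta=f_\beta$. By (i), $w_\beta$ is a bounded sequence. Its limits in $C^\infty_{loc}(M\setminus D)$ lie in $H^1(M)$, so they solve $(\Delta_{\omega_p}+a)w=f$ across $D$. This solution is unique and smooth. Hence $w_\beta\to w$ in $C^\infty_{loc}(M\setminus D)$.

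The metrics converge smoothly near $x$. Subtract from $G_a^{\beta,p_\beta}(x,\cdot)$ the Dirichlet Green function of a small ball about $x$, multiplied by a cutoff function. The previous paragraph applies to the difference. Thus $G_a^{\beta,p_\beta}(x,\cdot)\to G^p_a(x,\cdot)$ smoothly away from $D\cup\{x\}$. By \eqref{Gdot}, the previous paragraph then applies to the derivatives in $p$ as well. This proves the case $y\notin D$.

The Green functions and their $p$-derivatives solve $(\Delta_{\omega_\beta}+a)u=0$ on a fixed neighborhood of $D$. So the case $y\in D$ follows from Lemma \ref{heat}.
\end{proof}

\section{Decoupling lemma}

We prove Lemma \ref{decouple} by induction on $N$. We may take $\delta$ so small that no $a_i$ is an eigenvalue of a metric $\delta$-close to $\omega$. It then suffices to add one point, while changing $\lambda_1,\dots,\lambda_{K+1}$ arbitrarily little.

So assume that $(\omega;x_1,\dots,x_{N-1})$ is decoupled, and let $P'$ be its set of pairs. Put
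\[
a=a_N,\qquad J=\{j<N:a_j=a\},\qquad G_i=G_{a_i}(x_i,\cdot).
\]
By \eqref{Gvar}, the surjectivity condition says that the functions
\begin{equation}\label{indep}
\lcal_{a_i}(G_i,G_j),\qquad (i,j)\in P',
\end{equation}
are linearly independent on $M\setminus\{x_1,\dots,x_{N-1}\}$. By continuity, they remain so on every dense open subset. If $J=\emptyset$, any new point can therefore serve as $x_N$. Assume now that $J\neq\emptyset$.

Call a divisor \emph{admissible} if it is a smooth member of a very ample system $|L^k|$ and avoids $x_1,\dots,x_{N-1}$. Since $n\ge2$, admissible divisors are connected. For such a divisor $D$, put
\[
I(D)=\Big(\int_D G_j\,\omega^{n-1}\Big)_{j\in J}\in\R^J,
\]
and extend $I$ linearly to real combinations of divisors.

\subsection{A divisor orthogonal to the Green functions}

\begin{lemma}\label{cone}
The convex cone generated by the vectors $I(D)$, with $D$ admissible, is all of $\R^J$.
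\end{lemma}

\begin{proof}
Otherwise the cone lies in a closed half-space. Then there is $u=\sum_{j\in J}c_jG_j$, with $(c_j)\ne0$, such that $\int_Du\,\omega^{n-1}\ge0$ for every admissible $D$.

Almost every member of a very ample system is admissible, and $u\in L^1(M)$. So (B2) gives $\int_M u\,\alpha\wedge\omega^{n-1}\ge0$ for every Bergman metric $\alpha$. By (B1), the same holds for every $\alpha=\omega+\ddb\xi\in\hcal$. By the equation of the $G_j$, this inequality reads
\begin{equation}\label{sep}
-\frac1a\sum_j c_j-\frac1n\sum_j c_j\,\xi(x_j)-\frac an\int_M u\,\xi\,\omega^n\ \ge\ 0 .
\end{equation}

Take $\xi=\eps\chi\log(|z|^2+\sigma)$, where $z$ is a coordinate centered at $x_j$ and $\chi$ is a cutoff function with small support, equal to $1$ near $x_j$. For a fixed small $\eps>0$, this is a K\"ahler potential for all $\sigma\in(0,1)$. As $\sigma\to0$, we have $\xi(x_j)\to-\infty$, while the other terms of \eqref{sep} stay bounded. Hence $c_j\ge0$ for every $j$. But $\xi=0$ gives $\sum c_j\le0$, a contradiction.
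\end{proof}

\begin{lemma}\label{divisor}
There is a real divisor $E=\sum_l\gamma_lD_l$, with $\gamma_l>0$ and distinct admissible $D_l=\{s_l=0\}$, such that $I(E)=0$ and
\begin{equation}\label{normal}
\langle\partial u,\nabla s_1\rangle\not\equiv0\ \text{ on }D_1\qquad\text{for all }\ 0\ne u\in\operatorname{span}(G_j)_{j\in J}.
\end{equation}
\end{lemma}

\begin{proof}
A nonzero $u$ in the span has a pole, so $\partial u\ne0$ on a nonempty open set. We can therefore choose, one at a time, finitely many distinct points $y_l\notin\{x_i\}$ and nonzero $(1,0)$-covectors $\xi_l$ at $y_l$ such that $u\mapsto(\langle\partial u(y_l),\xi_l\rangle)_l$ is injective on the span.

For large $k$, some section of $L^k$ vanishes at each $y_l$ with derivative a nonzero multiple of $\xi_l$. A small generic perturbation $s_1$ of this section defines an admissible divisor. It has zeros near the $y_l$ with nearby derivatives. Injectivity is an open condition, so \eqref{normal} holds.

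Finally, by Lemma \ref{cone}, we can write $-I(D_1)$ as a nonnegative combination of vectors $I(D)$. Adding $D_1$ to this combination of divisors gives $E$.
\end{proof}

\subsection{Transversality}
Let $\Omega=M\setminus(\operatorname{supp}E\cup\{x_1,\dots,x_{N-1}\})$. For small $\varphi\in C_c^\infty(\Omega)$, let $G_i^\varphi$ be the Green functions of $\omega+\ddb\varphi$, and define
\[
\Xi_E(\varphi)=\Big(\big(G_i^\varphi(x_j)\big)_{(i,j)\in P'},\ \Big(\int_EG_j^\varphi\,\omega^{n-1}\Big)_{j\in J}\Big).
\]
We have $\Xi_E(0)=0$.

\begin{lemma}\label{trans}
The differential of $\Xi_E$ at $0$ is surjective.
\end{lemma}

\begin{proof}
Let $H$ solve $-(\Delta+a)H\,\omega^n=[E]\wedge\omega^{n-1}$. By \eqref{parts} and \eqref{Gdot}, the derivative of $\int_EG_j^\varphi\,\omega^{n-1}$ is $-\int\varphi\,\lcal_a(G_j,H)\,\omega^n$. A linear relation among the components of the differential is thus an identity
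\begin{equation}\label{relation}
\sum_{(i,j)\in P'}c_{ij}\,\lcal_{a_i}(G_i,G_j)+\lcal_a(u,H)=0\quad\text{on }\Omega,
\end{equation}
where $u=\sum_{j\in J}c_jG_j$.

Suppose that $u\ne0$. By \eqref{normal}, there is a point $y\in D_1$, lying on no other $D_l$, where $\langle\partial u,\nabla s_1\rangle\ne0$. Near $y$ write
\[
H=-\frac{\gamma_1}{2\pi n}\log|s_1|^2+H_1 .
\]
By the Poincar\'e--Lelong formula, $(\Delta+a)H_1\in L^2$ near $y$. So $H_1\in W^{2,2}$ there. Moreover, $\partial\bar\partial\log|s_1|^2$ is bounded off $D_1$. By \eqref{Ldef}, on $\Omega$ near $y$ we get
\[
\lcal_a(u,H)\equiv\frac{a\gamma_1}{\pi n}\re\langle\partial u,\partial\log|s_1|^2\rangle\pmod{L^2}.
\]
In coordinates with $D_1=\{z_1=0\}$, the right side equals $\re(f/\bar z_1)$ plus a bounded function, where $f$ is smooth and $f(y)\neq0$. This is not square integrable near $y$. The other terms of \eqref{relation} are smooth at $y$, which is a contradiction.

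Hence all $c_j$ vanish. The $c_{ij}$ then vanish by the independence of the functions \eqref{indep}.
\end{proof}

\subsection{Proof of Lemma \ref{decouple}}
By Lemma \ref{trans}, we can choose $|P'|+|J|$ functions $\varphi_\mu\in C_c^\infty(\Omega)$ such that $p\mapsto\Xi_E(\sum p_\mu\varphi_\mu)$ has invertible differential at $0$. Let $\mathbb B$ be a small closed ball about $0$. Every map sufficiently close to $\Xi_E$ in $C^1(\mathbb B)$ has a zero in $\mathbb B$ at which its differential is invertible. We approximate $\Xi_E$ in three steps.

\emph{The divisor.} Approximate the $\gamma_l$ by fractions $d_l/d$, and let $D$ be the zero set of a small generic perturbation of $\prod s_l^{d_l}$. Then $D$ is admissible and lies in a small neighborhood of $\operatorname{supp}E$, so it avoids the supports of the $\varphi_\mu$. The current $\frac1d[D]$ is as close as we wish to $[E]$ in the weak topology. The functions $G^p_j$ and $\partial_pG_j^p$ are jointly continuous in $p$ and the point, near $\operatorname{supp}E$. So replacing $\int_E$ by $\frac1d\int_D$ changes $\Xi_E$ arbitrarily little in $C^1(\mathbb B)$. Fix such a $D$, fix a point $x_N\in D$, and put $\rho=\frac1d\int_D\omega^{n-1}$.

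\emph{The depth.} Since $D$ is connected, its heat kernel tends to a constant. Thus, in $C^1(\mathbb B)$,
\[
\rho\,\big(e^{T\Delta_D}G_j^p|_D\big)(x_N)\longrightarrow\frac1d\int_DG_j^p\,\omega^{n-1}\qquad\text{as }T\to\infty .
\]
Fix a large $T$.

\emph{The cusp.} By Proposition \ref{cuspprop}(ii), for small $\beta$ the map
\[
p\longmapsto\Big(\big(G^{\beta,p}_{a_i}(x_i,x_j)\big)_{(i,j)\in P'},\ \big(\rho\,e^{-aT}G_a^{\beta,p}(x_j,x_N)\big)_{j\in J}\Big)
\]
is close to $\Xi_E$ in $C^1(\mathbb B)$. So it has a zero $p$ with invertible differential. The $\varphi_\mu$ vanish near all of $x_1,\dots,x_N$, and hence $(\omega_{\beta,p};x_1,\dots,x_N)$ is decoupled.

If $\mathbb B$ and then $\beta$ are small enough, Proposition \ref{cuspprop}(i) shows that $\lambda_1,\dots,\lambda_{K+1}$ have moved as little as we wish. This completes the induction. \qed

\section{Resonator lemma}

Let $(\omega;x_1,\dots,x_N)$ be decoupled. Choose potentials $\varphi_{ij}$, for $(i,j)\in P$, which vanish near all the points and for which $\omega_p=\omega+\ddb\sum p_{ij}\varphi_{ij}$ satisfies
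\[
G^p_{a_i}(x_i,x_j)=p_{ij}+O(|p|^2).
\]
Consider the box
\[
\mathcal K=\{(p,b)\in\R^P\times\R^N:\ |p_{ij}|\le\kappa,\ |b_i-a_i|\le\kappa\}.
\]
For small $\kappa>0$, it has the following properties.
\begin{itemize}
\item[(K1)] $\pm G^p_{a_i}(x_i,x_j)>0$ on the face $p_{ij}=\pm\kappa$.
\item[(K2)] The intervals $[a_i-2\kappa,a_i+2\kappa]$ lie in $(0,\Lambda)$, are pairwise equal or disjoint, and contain no eigenvalue of any $\omega_p$.
\item[(K3)] Each $\omega_p$ is $\delta/2$-close to $\omega$, and $\lambda_K(\omega_p)<\Lambda<\lambda_{K+1}(\omega_p)$.
\end{itemize}

In suitable coordinates at $x_i$, the metric has a potential $|z|^2+O(|z|^4)$. Cutting off the error term on a small ball changes the metric arbitrarily little in $C^1$. Eigenvalues, and Green functions off the diagonal, are continuous in this topology. So we may keep (K1)--(K3) and assume that
\[
\omega_p=\ddb|z|^2\quad\text{on disjoint balls }B_i=\{|z|^2<R\}\text{ centered at the }x_i .
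\]

\subsection{$U(n)$-invariant metrics}
Consider a metric $\ddb\Phi(\log|z|^2)$ on a ball. Let $\tau=\Phi'$ be its moment map and let $S(\tau)$ be the Legendre transform of $\Phi$, so that $S'(\tau)=\log|z|^2$. The volume form is $c_n\tau^{n-1}d\tau\,d\varsigma$, where $\varsigma$ is the invariant probability measure on the sphere and $c_n=n(2\pi)^n$. For a function $f$ of $\tau$,
\begin{equation}\label{radial}
|\partial f|^2=\frac{f'^2}{S''},\qquad \Delta f=\tau^{1-n}\Big(\frac{\tau^{n-1}f'}{S''}\Big)' .
\end{equation}
The flat metric has $\tau=|z|^2$ and $S''=1/\tau$.

For small $\eps>0$, put $\eps'=\eps+\eps^2$ and $V=c_n\eps^n/n$. Let $\chi_\eps\ge0$ be a smooth function of integral one supported in $(\eps,\eps')$. In $B_i$, define $S$ by
\begin{equation}\label{neck}
S''=\frac1\tau+\frac{c_n\tau^{n-1}\chi_\eps(\tau)}{b_iV},\qquad S=\tau\log\tau-\tau\quad\text{for }\tau\ge\eps'.
\end{equation}
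The potential $\Phi$ equals $|z|^2$ for $\tau\ge\eps'$. For $\tau\le\eps$, it is a positive multiple of $|z|^2$ plus a constant. We thus obtain a smooth family $\omega_{\eps,p,b}\in\hcal$, with $(p,b)\in\mathcal K$.

We call $\{\tau<\eps\}$ the \emph{chamber} and $\{\eps\le\tau\le\eps'\}$ the \emph{neck}. The chamber is flat and has volume $V$. For the neck we have
\begin{equation}\label{resist}
\int_\eps^{\eps'}c_n\tau^{n-1}d\tau=O(\eps V),\qquad
\int_\eps^{\eps'}\frac{S''\,d\tau}{c_n\tau^{n-1}}=\frac{1+O(\eps)}{b_iV}.
\end{equation}

In $B_i$, write $u=\bar u(\tau)+u^\perp$, where $\bar u$ is the spherical mean. This splitting commutes with $\Delta$, and it is orthogonal for both the $L^2$ norm and the energy. Since $S''\ge1/\tau$, the metric induced on a level set of $\tau$ is dominated by that of the round sphere $|z|^2=\tau$. The Poincar\'e inequality of the round sphere then gives, on each level set,
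\begin{equation}\label{hardy}
\int|\partial u^\perp|^2d\varsigma\ge\frac{c_0}{\tau}\int(u^\perp)^2d\varsigma,\qquad c_0=c_0(n)>0 .
\end{equation}
We shrink $R$ so that $c_0/R>2\Lambda$. Let $\ell_i(u)$ be the value $\bar u(\eps)$ in $B_i$. This is a bounded linear functional on $H^1(M)$.

\begin{lemma}\label{count}
As $\eps\to0$, the eigenvalues of $\omega_{\eps,p,b}$ converge to those of $(-\Delta_{\omega_p})\oplus\operatorname{diag}(b_i)$, uniformly on $\mathcal K$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{minmax} along sequences with converging parameters, using the functionals $\sqrt V\ell_i$. Let $u$ belong to a bounded sequence. By \eqref{hardy}, the squared $L^2$ norm of $u^\perp$ on $\{\tau<r\}$ is $O(r)$. By \eqref{radial} and the Cauchy--Schwarz inequality,
\[
\bar u(\tau)^2\le C\tau^{1-n}\quad(\tau\ge\eps'),\qquad
(\bar u(\tau)-\ell_i(u))^2\le C\tau^{1-n}\quad(\tau\le\eps).
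\]
So the squared norm of $\bar u$ is $O(r)$ on $\{\eps'<\tau<r\}$, and it is $V\ell_i(u)^2+o(1)$ on the chamber. By \eqref{resist}, $\bar u^2\le C/V$ on the neck, which therefore contributes $O(\eps)$. This proves \eqref{mass}.

Again by \eqref{resist}, the energy of $\bar u$ in the neck is at least
\[
(1+O(\eps))\,b_iV\big(\ell_i(u)-\bar u(\eps')\big)^2=b_iV\ell_i(u)^2+o(1).
\]
This proves \eqref{energy}. Finally, take $e_i$ equal to $V^{-1/2}$ on the $i$-th chamber, harmonic on its neck, and zero elsewhere.
\end{proof}

\subsection{The interaction matrix}
Fix one of the prescribed values $a$, and now let $J=\{j\le N:a_j=a\}$. For the metric $\omega_{\eps,p,b}$, define
\[
q(u,v)=\int_M\big(\re\langle\partial u,\partial v\rangle-auv\big)\,\omega_{\eps,p,b}^n ,
\]
and let $H_0=\{v\in H^1(M):\ell_j(v)=0\text{ for all }j\in J\}$.

\begin{prop}\label{matrix}
For small $\eps$, the form $q$ is nondegenerate on $H_0$ for all $(p,b)\in\mathcal K$. For $i\in J$, let $u_i$ be the function which is $q$-orthogonal to $H_0$ and satisfies $\ell_j(u_i)=\delta_{ij}$ for $j\in J$. Then $Q_{ij}=q(u_i,u_j)$ satisfies, uniformly on $\mathcal K$ as $\eps\to0$,
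\[
V^{-1}Q_{ii}\to b_i-a,\qquad V^{-2}Q_{ij}\to-b_ib_j\,G_a^p(x_i,x_j)\quad(i\ne j).
\]
\end{prop}

\begin{proof}
Let $w$ be $q$-orthogonal to $H_0$. Then $q(w,\cdot)=\sum_{j=1}^NQ_j(w)\,\ell_j$ for some numbers $Q_j(w)$, with $Q_j(w)=0$ for $j\notin J$. So $(\Delta+a)w=0$ away from the spheres $\tau=\eps$, and $w^\perp$ solves this equation on the whole of each $B_j$.

\emph{Step 1: the radial equation.} In $B_j$, introduce the flux $\phi=-c_n\tau^{n-1}\bar w'/S''$. By \eqref{radial},
\begin{equation}\label{ode}
\bar w'=-\frac{S''}{c_n\tau^{n-1}}\,\phi,\qquad \phi'=a\,c_n\tau^{n-1}\bar w\qquad(\tau\ne\eps),
\end{equation}
and $Q_j(w)=\phi(\eps+)-\phi(\eps-)$.

For the flat metric, let $y_0(\tau)$ be the regular radial solution with $y_0(0)=1$. Let $y_1(\tau)$ be a radial fundamental solution, so that $y_1=O(\tau^{1-n})$ and its flux is $1+O(\tau)$. For $\tau\ge\eps'$ write
\[
\bar w=A_jy_0+F_jy_1 .
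\]
Up to errors $O(\eps)(|A_j|+|F_j|/V)$, we have $\bar w(\eps')=A_j$ and $\phi(\eps')/V=F_j/V+aA_j$. Integrate \eqref{ode} across the neck, using \eqref{resist}. With errors of the same size, we find
\[
\phi(\eps+)/V=F_j/V+aA_j,\qquad \ell_j(w)=A_j+\frac{F_j/V+aA_j}{b_j}.
\]
On the chamber, $\bar w$ is a multiple of $y_0$. Hence $\phi(\eps-)/V=(1+O(\eps))\,a\,\ell_j(w)$. Solving these relations gives
\begin{align}
F_j/V&=b_j\,\ell_j(w)-(a+b_j)A_j+O(\eps)\big(|\ell_j(w)|+|A_j|\big),\label{F}\\
Q_j(w)/V&=(b_j-a)\,\ell_j(w)-b_jA_j+O(\eps)\big(|\ell_j(w)|+|A_j|\big).\label{Q}
\end{align}
For $j\notin J$, we have $Q_j(w)=0$ and $|b_j-a|\ge\kappa$. So \eqref{Q} gives $\ell_j(w)=O(|A_j|)$, and then
\begin{equation}\label{off}
F_j=O(V|A_j|)\qquad(j\notin J).
\end{equation}

\emph{Step 2: compactness.} Take a sequence $\eps\to0$ with converging parameters. Let $w_\eps$ be $q$-orthogonal to $H_0$, and suppose that $V\ell_j(w_\eps)\to\gamma_j$ for $j\in J$. We claim that
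\begin{equation}\label{limit}
w_\eps\longrightarrow\sum_{j\in J}b_j\gamma_j\,G^p_a(x_j,\cdot)\quad\text{in }C^\infty_{loc}(M\setminus\{x_1,\dots,x_N\}).
\end{equation}

Let $\|w\|_*$ be the $L^2$ norm on the complement of the balls $\{\tau<R/4\}$. Suppose first that $\|w_\eps\|_*$ is bounded. Interior estimates bound $w_\eps$ in $C^1$ near the spheres $\tau=R/2$, so the $A_j$ and $F_j$ are bounded. By \eqref{F} and \eqref{off}, $F_j$ tends to $b_j\gamma_j$ for $j\in J$ and to $0$ otherwise.

Multiply the equation of $w_\eps^\perp$ by $w_\eps^\perp$ and integrate over $\{\tau<R/2\}$. By \eqref{hardy} and $c_0/R>2\Lambda$, the energy and the norm of $w_\eps^\perp$ there are bounded in terms of its boundary data. Hence a subsequence of $w_\eps$ converges smoothly away from the $x_j$ to a solution $w$. Near each $x_j$, the part $w^\perp$ lies in $H^1$, so its singularity is removable. Therefore
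\[
-(\Delta_{\omega_p}+a)w\;\omega_p^n=\sum_{j\in J}b_j\gamma_j\,\delta_{x_j}.
\]
By (K2), this determines $w$, and \eqref{limit} follows.

If instead $\|w_\eps\|_*\to\infty$ along a subsequence, apply the bounded case to $w_\eps/\|w_\eps\|_*$. All its $\gamma_j$ vanish, so it tends to zero, although its norm is one. This is impossible, and the claim is proved.

\emph{Step 3: conclusion.} Suppose that $0\ne w_\eps\in H_0$ is $q$-orthogonal to $H_0$ along a sequence $\eps\to0$. Then $\|w_\eps\|_*\ne0$. Indeed, otherwise $w_\eps^\perp=0$ by the energy estimate and $\bar w_\eps=0$ by Step 1. Normalizing $\|w_\eps\|_*=1$ contradicts \eqref{limit}. So $q$ is nondegenerate on $H_0$ for small $\eps$, and the $u_i$ exist and are unique by the Fredholm alternative.

Note that $Q_{ij}=Q_j(u_i)$. By \eqref{limit}, $u_i/V\to b_iG_a^p(x_i,\cdot)$. Thus the coefficients of $u_i$ satisfy $A_i=O(V)$, and $A_j/V\to b_iG^p_a(x_i,x_j)$ for $j\ne i$. Inserting these in \eqref{Q} gives both limits. They are uniform because the sequence of parameters was arbitrary.
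\end{proof}

\subsection{Proof of Lemma \ref{resonator}}
Form the symmetric matrix $Q$ for each of the distinct values among the $a_i$. This gives $N+|P|$ functions on the box $\mathcal K$, which has dimension $N+|P|$: the $Q_{ii}$, and the $-Q_{ij}$ for $(i,j)\in P$.

Fix a small $\eps$. These functions are continuous, because $q$ and the $\ell_j$ depend continuously in norm on $(p,b)$. By Proposition \ref{matrix} and (K1),
\begin{equation}\label{signs}
\pm Q_{ii}>0\ \text{ on }\{b_i=a_i\pm\kappa\},\qquad \pm(-Q_{ij})>0\ \text{ on }\{p_{ij}=\pm\kappa\}.
\end{equation}
By Lemma \ref{count}, (K2) and (K3), each $\omega_{\eps,p,b}$ has exactly $N+K$ eigenvalues in $(0,\Lambda]$. For each prescribed value $a$, exactly $\#\{i:a_i=a\}$ of them lie in $[a-2\kappa,a+2\kappa]$. The other $K$ lie outside these intervals and are within $\delta$ of $\mu_1,\dots,\mu_K$.

Now replace $\omega_{\eps,p,b}$ by its Bergman metric $\omega^{(k)}_{p,b}\in\bcal_k$, and keep the same functionals $\ell_j$. By (B1), the new forms $q$ depend continuously on $(p,b)$ and converge in norm to the old ones, uniformly on $\mathcal K$. So for all large $k$ the nondegeneracy on $H_0$, the signs \eqref{signs} and the count of eigenvalues persist.

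By the Poincar\'e--Miranda theorem, there is $(p,b)\in\mathcal K$ at which all the matrices $Q$ of $\omega^{(k)}_{p,b}$ vanish. At this point $q(u_i,\cdot)=\sum_jQ_{ij}\ell_j=0$. Thus the functions $u_i$ with $a_i=a$ are linearly independent eigenfunctions with eigenvalue $a$. By the count above, they account for all the eigenvalues in $[a-2\kappa,a+2\kappa]$. \qed

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\delta$ is smaller than the distance from $\Lambda$ to the spectrum of $\omega$. By Lemma \ref{avoid}, there is a $\delta/3$-close metric of which no $a_i$ is an eigenvalue. Apply Lemma \ref{decouple} to this metric and then Lemma \ref{resonator}, each with $\delta/3$ in place of $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{first}]
Choose $\omega\in\hcal$ and $\Lambda$ with $a_N<\Lambda<\lambda_1(\omega)$. Then Theorem \ref{main} applies with $K=0$.
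\end{proof}

\begin{proof}[Proof of Corollary \ref{higher}]
Choose $\omega$ with $\lambda_j(\omega)>a$. By Lemma \ref{avoid}, we may assume that $a$ is not an eigenvalue. Take $\Lambda>a$ such that $[a,\Lambda]$ contains no eigenvalue of $\omega$. Then $K\le j-1$. Apply Theorem \ref{main} to the list consisting of $m$ copies of $a$ and $j-1-K$ copies of $a/2$, with $\delta$ so small that all $\mu'_l<a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{proj}]
The Fubini--Study metric has $\lambda_1=n+1$. Its first eigenspace has dimension $n(n+2)$ and consists of the functions $f_A=\langle AZ,Z\rangle/|Z|^2$, with $A$ Hermitian and trace free.

We recall the argument of \cite{BLY} in order to read off the case of equality. Given $\omega\in\hcal$, it is shown there that, after an automorphism, all $f_A$ have mean zero with respect to $\omega^n$. Summing over an orthonormal basis of matrices $A$, we have
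\[
\sum f_A^2=\frac n{n+1},\qquad \sum\sqrt{-1}\,\partial f_A\wedge\bar\partial f_A=\omega_{FS}.
\]
So the total energy of these functions is $n\int\omega^n$, and $\lambda_1(\omega)\le n+1$. If equality holds, every $f_A$ is an eigenfunction of $\omega$, and $\Delta_\omega f_A=\Delta_{\omega_{FS}}f_A$. The forms $\ddb f_A$ span the real $(1,1)$-forms at each point, so $\omega=\omega_{FS}$.

Thus $\Lambda_1=n+1$, and the only multiplicity at this value is $n(n+2)$. All the other pairs are supplied by Corollary \ref{first}.
\end{proof}

\end{document}
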